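\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\mathfrak{R}}
\newcommand{\im}{\mathfrak{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Multiple integral formulas for weighted zeta moments]{Multiple integral formulas for weighted zeta moments: all orders and sharp remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darses and Najnudel wrote the weighted sixth moment of the Riemann zeta function as a double integral of three Eisenstein series, plus five remainders of total size $O(\delta^{-1}\log^{9/2}\delta^{-1})$. We establish such a formula for the $2k$th moment for every $k\ge2$, and show unconditionally that its remainder is asymptotic to a multiple of a primitive of the preceding moment. For the sixth moment, the remainder is a polynomial of degree five in $\log\delta^{-1}$ up to an optimal error $O(\delta^{1/2})$, and we find the exact order of each of its five pieces. We also evaluate the part $uv>\delta^{-1/2-\e}$ of the double integral. It has a polynomial density, whose extension to the whole domain gives the conjectured constant $42$. The sixth moment conjecture itself is not proved.
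\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $d(n)$ be the divisor function and $e(z)=e^{2\pi iz}$. We work with
\begin{align*}
M_{2k}(\delta)&=\int_{-\infty}^\infty\left|\zeta\left(\tfrac12+it\right)\right|^{2k}\frac{e^{k(\pi-\delta)t}}{\cosh(\pi t)^k}\,dt,&&0<\re(\delta)<2\pi,\\
S_0(z)&=\sum_{n\ge1}d(n)e(nz),&&\im(z)>0,\\
A(z)&=\int_0^\infty\left(\frac1{xz}-\frac1{e^{xz}-1}\right)\left(\frac1x-\frac1{e^x-1}\right)dx,&&\re(z)>0,
\end{align*}
the last function being continued to $\CC\setminus(-\infty,0]$. Put $L=\log(1/\delta)$ and $c_0=\log(2\pi)-\gamma=1.2606\ldots$, where $\gamma$ is Euler's constant. For $u\ge1$, define
\[
S^{[1]}(u)=S_0(e^{i\delta}u),\qquad S^{[p+1]}(u)=\int_1^uS^{[p]}(v)\,S_0(e^{i\delta}u/v)\,\frac{dv}v,
\]
and, for $|\theta|<\pi$,
\[
\kappa(\theta)=\frac2\pi\,\re\left(e^{-i\theta/2}\Big(c_0+i\theta-\frac{i\pi}2-A(e^{-i\theta})\Big)\right).
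\]
Our first result expresses each moment through multiple integrals of $S_0$ and the lower moments.

\begin{theo}\label{all-k}
Let $k\ge2$ be an integer. For all $\delta\in(0,\pi)$, we have $M_{2k}(\delta)=I_k(\delta)+E_k(\delta)$, where
\begin{align*}
I_k(\delta)&=2^{k+1}\pi\sum_{p=1}^{k-1}\binom kp e^{i(2p-k)\delta/2}\int_1^\infty S^{[p]}(u)\,\overline{S^{[k-p]}(u)}\,du,\\
E_k(\delta)&=\sum_{j=1}^{k-1}(-1)^{j-1}\binom kj\int_{[0,1/k]^j}M_{2k-2j}\Big(\delta+\frac{y_1+\dots+y_j}{k-j}\Big)\prod_{l=1}^j\kappa(\delta-y_l)\,dy_l+C_k(\delta),
\end{align*}
and $C_k$, given by \eqref{Ck}, is holomorphic on $-k^{-2}<\re(\delta)<\pi$. As $\delta\to0^+$,
\begin{equation}\label{Ek}
E_k(\delta)\sim\frac{k(k-1)}\pi\int_\delta^1M_{2k-2}(\theta)\,d\theta,
\end{equation}
and, for $k\ge3$,
\begin{equation}\label{saving}
I_k(\delta)=M_{2k}(\delta)\left(1+O_k\big(\delta^{4/(k+1)}\big)\right).
\end{equation}
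\end{theo}

The case $k=3$ gives the main term of Darses and Najnudel,
\[
I_3(\delta)=96\pi\,\re\int_1^\infty\!\!\int_1^\infty e^{i\delta/2}S_0(e^{i\delta}u)S_0(e^{i\delta}v)S_0(-e^{-i\delta}uv)\,du\,dv .
\]
They prove in \cite[Theorem 1.2]{DN24} that, for $0<\delta<\pi/2$,
\begin{equation}\label{DN}
E_3(\delta)=-\frac{12}{\pi^2}\,\re\Big(ie^{i\delta/2}\sum_{j=1}^5R_j(\delta)\Big).
\end{equation}
Here, with $[F_1,F_2,F_3]=\int_0^1\int_0^1F_1(u)F_2(v)\overline{F_3(uv)}\,du\,dv$,
\begin{gather*}
R_1=2[S,R,S],\quad R_2=[S,S,R],\quad R_3=[R,R,S],\quad R_4=2[R,S,R],\quad R_5=[R,R,R],\\
S(u)=\frac{2\pi i\,e^{-i\delta}}uS_0\Big(-\frac{e^{-i\delta}}u\Big),\qquad R(u)=c_0-\log u-A(ue^{i\delta})+\frac{i\pi}2-i\delta .
\end{gather*}
We determine all these remainders asymptotically.

\begin{theo}\label{sixth}
There are nonzero polynomials $P_1,\dots,P_5$, of respective degrees $5,4,0,2,0$, such that, as $\delta\to0^+$,
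\begin{align*}
R_1(\delta)&=P_1(L)+\tfrac\pi2(i-\pi)\,\delta^{1/2}\Theta(L)+o(\delta^{1/2}),\\
R_2(\delta)&=P_2(L)+O(\delta L^4),\\
R_j(\delta)&=P_j(L)+O(\delta L^2),\qquad j=3,4,5.
\end{align*}
The leading coefficients of $P_1$, $P_2$, $P_4$ are $\frac{i-\pi}{10\pi}$, $\frac{1-i\pi}8$, and the value of $\int_0^1|R(u)|^2du$ at $\delta=0$. The function $\Theta$, given by the series \eqref{Theta} over Maass forms, is real and bounded, and satisfies
\[
\liminf_{x\to\infty}\Theta(x)<0<\limsup_{x\to\infty}\Theta(x).
\]
Moreover, for a constant $C$ and a real polynomial $P$ with leading term $\frac6{5\pi^3}L^5$,
\begin{align*}
M_6(\delta)&=I_3(\delta)+\frac6\pi\int_\delta^1M_4(\theta)\,d\theta+C+O(\delta L^5)\\
&=I_3(\delta)+P(L)+\frac6\pi\,\delta^{1/2}\Theta(L)+o(\delta^{1/2}).
\end{align*}
\end{theo}

The last result concerns the main term. Let $a_3=\prod_p(1-p^{-1})^4(1+4p^{-1}+p^{-2})$ and
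\[
\Pi(\alpha,\beta)=\frac{\alpha\beta\,\vartheta^5}{5!}+\frac{2(\alpha+\beta)\,\vartheta^6}{6!}+\frac{2\,\vartheta^7}{7!},\qquad\vartheta=\max(1-\alpha-\beta,0).
\]

\begin{theo}\label{density}
Let $f\in C_c^\infty(\RR^2)$ be supported in $\{\alpha+\beta>1/2\}$. As $\delta\to0^+$,
\begin{multline*}
96\pi\int_1^\infty\!\!\int_1^\infty e^{i\delta/2}S_0(e^{i\delta}u)S_0(e^{i\delta}v)S_0(-e^{-i\delta}uv)\,f\Big(\frac{\log u}L,\frac{\log v}L\Big)\,du\,dv\\
=\Big(16a_3\int_0^\infty\!\!\int_0^\infty f(\alpha,\beta)\Pi(\alpha,\beta)\,d\alpha\,d\beta+o(1)\Big)\,\delta^{-1}L^9 .
\end{multline*}
\end{theo}

We add three comments.

(i) The bounds of \cite{DN24} for $R_1,\dots,R_5$ are $\delta^{-1}L^{9/2}$, $\delta^{-1}L^4$, $\delta^{-1/2}L^{5/2}$, $\delta^{-1/2}L^2$, $1$. By Theorem \ref{sixth}, the true orders are $L^5$, $L^4$, $1$, $L^2$, $1$. For the fourth moment, the bound $E_2(\delta)\ll\delta^{-1/2}L^2$ of \cite[Theorem 1.3]{DN24} becomes, for some constant $C'$,
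\begin{equation}\label{E2}
E_2(\delta)=\frac2\pi(L^2-2c_0L)+C'+O(\delta L^2).
\end{equation}

(ii) By \eqref{Ek} and \eqref{lower} below, $E_k(\delta)\gg_kL^{(k-1)^2+1}$. Under the Riemann hypothesis, Harper's bound \cite{Har13} shows that this is the exact order. The proof of \eqref{Ek} also shows that $E_k(\delta)\ll_\e\delta^{-\e}$ for all $\e>0$ if and only if $\int_0^T|\zeta(\frac12+it)|^{2k-2}dt\ll_\e T^{1+\e}$ for all $\e>0$. For $k\ge4$, replacing the right side of \eqref{Ek} by a power of $L$ would therefore solve an open moment problem.

(iii) The integral of $\Pi$ over the positive quadrant is $(1+4+2)/9!$, and $16\cdot7=\frac83\cdot42$. The conjecture of Conrey and Ghosh \cite{CG98} reads here $M_6(\delta)\sim\frac83\cdot\frac{42a_3}{9!}\delta^{-1}L^9$, so it is equivalent to the real part of the formula of Theorem \ref{density} with $f=1$. We fall short of this. The range $uv>\delta^{-2}$ is trivially negligible, so the range left open is $uv\le\delta^{-1/2-\e}$. It is about a quarter of the triangle $\alpha+\beta\le1$, but it carries about $91\%$ of the mass of $\Pi$.

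\subsection{Previous works and motivation}

\subsubsection{The moments of $\zeta$}
Keating and Snaith \cite{KS00} conjectured an asymptotic formula for every moment, but none is known beyond the fourth. Ng \cite{Ng21} derived the sixth moment from a conjecture on ternary additive divisor sums. Recently, de Faveri and Pandey \cite{FP26} proved $\int_0^T|\zeta(\frac12+it)|^6dt\ll_\e T^{5/4-1/60+\e}$. Through \eqref{Ek}, this gives $E_4(\delta)\ll_\e\delta^{-7/30-\e}$ in the formula for the eighth moment. We claim no new upper bound for the moments themselves.

Conrey and Ghosh \cite{CG92,CG98} evaluated the mean of $|\zeta|^2\zeta^2$ against a divisor polynomial of length $T^\theta$, $\theta<1/2$, and found $42$ by extrapolating to $\theta=1$. They also indicate in \cite{CG98}, without details, a similar evaluation for three divisor polynomials. Theorem \ref{density} is a two-variable counterpart of these results for $I_3$. The threshold $1/2$ and the idea of extrapolating are theirs.

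\subsubsection{Exact formulas for weighted moments}
The use of $S_0$ for the second and fourth moments goes back to Titchmarsh, see \cite[Chapter VII]{Tit86}. Darses and Najnudel \cite{DN24} reached the sixth moment by combining a Fourier transform of Ramanujan with the period function of Bettin and Conrey \cite{BC13}. We take from \cite{DN24} the convolution structure and the splitting at $u=1$. That paper expects formulas for higher $k$ and better bounds for the remainders, and postpones the study of the main term.

The remainders are bounded in \cite{DN24} by the Cauchy--Schwarz inequality. We use instead two properties of the part of $A$ that is not an Eisenstein series: its Fourier transform behaves like $1/(\pi t)$, and it is holomorphic across $\delta=0$, so that paths of integration can be moved. The fourth moment then enters through its Laplace transform. This transform was studied by Atkinson \cite{Atk41}, and by Ivi\'c \cite{Ivi00} using Motohashi's spectral theory \cite{Mot97}.

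\subsection{Additional notations and quoted results}

We set $\mathcal Ff(t)=\int_\RR e^{-ixt}f(x)dx$, $\langle f_1,f_2\rangle=\int_\RR f_1\overline{f_2}$ and $\tilde f(x)=\overline{f(-x)}$. Additive convolution is written $\star$, and $\int_{(\sigma)}$ is an integral on the vertical line of abscissa $\sigma$. In all estimates $\delta$ is small, and implied constants may depend on $k$, $\e$, $f$ and on orders of derivatives. Besides the functional equation and the convexity bound, we use the following results.

(a) By \cite[Section 2.1]{DN24}, for $|\arg w|<\pi$,
\begin{equation}\label{mellinA}
A(w)=\frac1{2\pi i}\int_{(1/2)}\frac{\pi\zeta(s)\zeta(1-s)}{\sin(\pi s)}\,w^{-s}ds .
\end{equation}

(b) By \cite[Theorem 7.19]{Tit86}, for all integers $k\ge1$,
\begin{equation}\label{lower}
M_{2k}(\delta)\gg\delta^{-1}L^{k^2}.
\end{equation}

(c) For $t\ge1$, we have $\zeta(\frac12+it)\ll t^{1/6}$, see for instance \cite{Bou17}. For $t\ge2$ and $\sigma\ge1/2$, we have $\zeta(\sigma+it)\ll t^{100\max(1-\sigma,0)^{3/2}}\log^{2/3}t$, see \cite[\S6.19]{Tit86}.

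(d) For $q,Y\ge1$, we have $\sum_{\chi\bmod q}\int_{-Y}^Y|L(\frac12+it,\chi)|^4dt\ll(qY)^{1+\e}$. This follows from \cite[Theorem 10.1]{Mon71} by summing over the conductors.

(e) Let $\frac14+t_j^2$, $t_j>0$, be the eigenvalues of an orthonormal Hecke basis of Maass cusp forms for $SL_2(\mathbb Z)$. Let $\rho_j(1)$ be their first Fourier coefficients and $H_j$ their Hecke series. Ivi\'c \cite{Ivi00} proved that, as $\sigma\to0^+$,
\begin{equation}\label{ivic}
\int_0^\infty|\zeta(\tfrac12+it)|^4e^{-\sigma t}dt=\frac{Q(\log(1/\sigma))}\sigma+2\,\re\sum_j\gamma_j\sigma^{-1/2-it_j}+o(\sigma^{-1/2}).
\end{equation}
Here $Q$ is a real polynomial of degree $4$ with leading coefficient $1/(2\pi^2)$, $\sum_j|\gamma_j|<\infty$, and
\[
\gamma_j=\sqrt{\frac\pi2}\,|\rho_j(1)|^2H_j(\tfrac12)^3\left(2^{-it_j}\frac{\Gamma(\frac14-\frac{it_j}2)}{\Gamma(\frac14+\frac{it_j}2)}\right)^3\Gamma(2it_j)\,\Gamma(\tfrac12+it_j).
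\]
One has $H_j(\frac12)\ge0$ for all $j$ \cite{KS93}, and $H_j(\frac12)\neq0$ for infinitely many $j$ \cite[Chapter 3]{Mot97}.

\subsection{Outline}
Section \ref{sec2} splits the second moment into two functions and proves Theorem \ref{all-k}. Section \ref{sec3} contains the proofs of \eqref{E2} and Theorem \ref{sixth}. Theorem \ref{density} is proved in Section \ref{sec4}.

\section{The functions $\Phi$ and $\Psi$, and the formula for all $k$}\label{sec2}

\subsection{Definitions and useful estimates}
For $z=x+iy$, put
\begin{align*}
\Phi(z)&=4\pi e^{z/2}S_0(e^z),&&0<y<\pi,\\
\Psi(z)&=2ie^{-z/2}\Big(z+c_0-\frac{i\pi}2-A(e^{-z})\Big),&&|y|<\pi .
\end{align*}
Thus $\kappa(\theta)=\im\Psi(i\theta)/\pi$. The function $\Phi$ decays doubly exponentially as $x\to+\infty$, locally uniformly in $y$. The second moment formula of \cite[Theorem 1.3]{DN24} is $M_2(\delta)=\Phi(i\delta)+\Psi(i\delta)$ for $0<\delta<\pi/2$. By analytic continuation,
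\begin{equation}\label{split}
M_2(-iz)=\Phi(z)+\Psi(z),\qquad0<y<\pi .
\end{equation}

\begin{lemm}\label{lemPsi}
We have $\Psi(z)=e^{-z/2}(\pi+i\,m(z))$, where $m$ is real on $\RR$, $m(z)\ll1+|x|$ for $|y|\le\pi-\e$, and
\begin{equation}\label{mbound}
|m(z)-z-c_0|\le\pi^2/18<0.55\qquad\text{for }x\ge0,\ |y|\le\pi/2 .
\end{equation}
In particular, $\Psi$ and its derivatives are $\ll(1+|x|)e^{-x/2}$ on every strip $|y|\le\pi-\e$.
\end{lemm}

\begin{proof}
Here $m(z)=2(z+c_0-A(e^{-z}))$. From \eqref{mellinA} we get $A(w)\ll|w|^{-1/2}$ for $|\arg w|\le\pi-\e$, which settles the case $x\le0$.

Now move the line in \eqref{mellinA} to $\re(s)=-1/2$, change $s$ into $1-s$, and apply the functional equation. Taking the double pole at $0$ into account, we find $A(w)=\frac12(c_0-\log w)+G(w)$, with
\[
G(w)=\frac1{2\pi i}\int_{(3/2)}\frac{\Gamma(s)\zeta(s)^2}{(2\pi)^s}\,\frac{\pi\,w^{s-1}}{\sin(\pi s/2)}\,ds\ll|w|^{1/2}.
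\]
Hence $m(z)=z+c_0-2G(e^{-z})$, which settles the case $x\ge0$.

The first quotient in the integral is the Mellin transform of $S_0(iv)$, and $\pi/\sin(\pi s/2)$ is that of $2/(1+v^2)$. For $|\arg w|\le\pi/2$, it follows that
\[
G(w)=\int S_0(iv)\frac{2wv}{1+w^2v^2}\,dv,
\]
along the ray $\arg v=-\frac12\arg w$. On this ray, $|1+w^2v^2|\ge1$ and $|S_0(iv)|\le S_0(i|v|/\sqrt2)$. Therefore $|G(w)|\le4|w|\zeta(2)^2/(2\pi)^2=\pi^2|w|/36$, which gives \eqref{mbound}. The derivatives of $\Psi$ are bounded by Cauchy's estimates.
\end{proof}

\begin{lemm}\label{lemPhi}
For $0<\theta\le1/2$,
\[
\Phi(i\theta)=\frac{2(\log(1/\theta)-c_0)}\theta+\pi-i+O(\theta^{1/2}).
\]
Moreover, $\Psi(0)=\pi+i$ and $\kappa(0)=1/\pi$.
\end{lemm}

\begin{proof}
Moving the line to $\re(s)=-1/2$ in $S_0(iw)=\frac1{2\pi i}\int_{(2)}\Gamma(s)\zeta(s)^2(2\pi w)^{-s}ds$ gives Wigert's classical expansion
\begin{equation}\label{wigert}
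S_0(iw)=\frac{\gamma-\log(2\pi w)}{2\pi w}+\frac14+O(|w|^{1/2}),\qquad|\arg w|\le\pi/4 .
\end{equation}
By periodicity, $S_0(e^{i\theta})=S_0(iw)$ with $w=2e^{i\theta/2}\sin(\theta/2)$, and the first claim follows. Since $M_2(\theta)$ is real, \eqref{split} gives $\im\Psi(0)=-\lim_{\theta\to0}\im\Phi(i\theta)=1$. Finally, $\re\Psi(0)=\pi$ by Lemma \ref{lemPsi}.
\end{proof}

\subsection{Proof of Theorem \ref{all-k}: the exact formula}
For $0<\delta<\pi$, set
\[
g_\delta(t)=|\zeta(\tfrac12+it)|^2\frac{e^{(\pi-\delta)t}}{\cosh(\pi t)},\qquad\phi(x)=\Phi(x+i\delta)\one_{x>0},\qquad\psi(x)=\Psi(x+i\delta)\one_{x>0}.
\]
The function $b(x)=\int_\RR e^{ixt}g_\delta(t)dt=M_2(\delta-ix)$ satisfies $\tilde b=b$. By \eqref{split}, we thus have $b=\phi+\psi+\tilde\phi+\tilde\psi$ away from $0$. Put
\[
X_\delta=\frac{\mathcal F\phi}{2\pi},\qquad Y_\delta=\frac{\mathcal F\psi}{2\pi},\qquad\varrho_\delta=2\,\re Y_\delta .
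\]
Fourier inversion gives $g_\delta=X_\delta+\overline{X_\delta}+\varrho_\delta$. An integration by parts shows that $X_\delta$ and $Y_\delta$ are $O_\delta(1/(1+|t|))$.

We first compute $\int(X_\delta+\overline{X_\delta})^k$. The function $\phi^{\star k}$ is continuous and vanishes at $0$, so $\int X_\delta^k=0$. Next, $\phi^{\star p}(\log u)=(4\pi)^pe^{ip\delta/2}u^{1/2}S^{[p]}(u)$ for $u>1$. For $1\le p\le k-1$, Parseval's formula then gives
\[
\int_\RR X_\delta^p\,\overline{X_\delta}^{\,k-p}=\frac{\langle\phi^{\star p},\phi^{\star(k-p)}\rangle}{(2\pi)^{k-1}}=2^{k+1}\pi\,e^{i(2p-k)\delta/2}\int_1^\infty S^{[p]}\,\overline{S^{[k-p]}} .
\]
Consequently $I_k(\delta)=\int(g_\delta-\varrho_\delta)^k$, and
\begin{equation}\label{binomial}
M_{2k}(\delta)-I_k(\delta)=\sum_{j=1}^k(-1)^{j-1}\binom kj\int_\RR g_\delta^{k-j}\varrho_\delta^j .
\end{equation}

The integral defining $Y_\delta$ is holomorphic in $\delta$ for $|\re(\delta)|<\pi$. We extend $\varrho_\delta$ holomorphically to this strip as $Y_\delta+\overline{Y_{\bar\delta}}$. It is $O(1/(1+|t|))$, locally uniformly in $\delta$. For real $\delta\in(0,\pi)$, replace the path $[0,\infty)$ in $Y_\delta$ by $[0,-i/k]$ followed by $-i/k+[0,\infty)$, and take real parts. This yields
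\[
\varrho_\delta(t)=\sigma_\delta(t)+e^{-t/k}\varrho_{\delta-1/k}(t),\qquad\sigma_\delta(t)=\int_0^{1/k}\kappa(\delta-y)e^{-yt}dy .
\]
Since $g_\delta(t)e^{-yt}=g_{\delta+y}(t)$, Fubini's theorem shows that $\int g_\delta^{k-j}\sigma_\delta^j$ is the $j$-fold integral in the statement. The formula of the theorem therefore holds with
\begin{equation}\label{Ck}
C_k(\delta)=(-1)^{k-1}\int_\RR\varrho_\delta^k+\sum_{j=1}^{k-1}(-1)^{j-1}\binom kj\int_\RR g_\delta^{k-j}\Big(\varrho_\delta^j-\big(\varrho_\delta-e^{-t/k}\varrho_{\delta-1/k}\big)^j\Big)dt .
\end{equation}

Let $\delta$ stay in a compact subset of $-k^{-2}<\re(\delta)<\pi$. The last bracket is $O(e^{-t/k})$ for $t\ge0$ and $O(e^{|t|})$ for $t\le0$. Up to powers of $1+|t|$, the factor $g_\delta^{k-j}$ is $O(e^{(k-1)t/k^2})$ for $t\ge0$ and $O(e^{-\pi|t|})$ for $t\le0$. All the integrals in \eqref{Ck} converge uniformly, so $C_k$ is holomorphic.

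\subsection{Proof of Theorem \ref{all-k}: the size of the remainder}
Two integrations by parts give, uniformly for $0<\delta\le1$,
\[
\varrho_\delta(t)=\frac{\kappa(\delta)}t+O(t^{-2})\quad(t\ge1),\qquad\kappa(\delta)=\frac1\pi+O(\delta).
\]
Let $N=\int_1^\infty g_\delta(t)^{k-1}dt/t$. Integrating first in $\theta$, we see that
\begin{equation}\label{N}
(k-1)\int_\delta^1M_{2k-2}(\theta)\,d\theta=N+O(1),
\end{equation}
so $N\to\infty$ by \eqref{lower}. In \eqref{binomial}, the range $t\le1$ contributes $O(1)$. For $t\ge1$ and $j\ge2$, we use $g_\delta^{k-j}\le1+g_\delta^{k-1}$ and $\varrho_\delta^j\ll t^{-2}$. Hence
\[
E_k(\delta)=k\,\kappa(\delta)N+O\Big(1+\int_1^\infty g_\delta(t)^{k-1}\frac{dt}{t^2}\Big).
\]
For any fixed $Y\ge1$, the last integral is at most $O_Y(1)+N/Y$. It is thus $o(N)$, which proves \eqref{Ek}.

Now let $k\ge3$. By (c), we have $1/t\ll g_\delta(t)^{-3}$ for $t\ge1$. By \eqref{N} with $k=3$ and \eqref{ivic}, we have $\int_1^\infty g_\delta^2\,dt/t\ll L^5$. Separating the sets $g_\delta\le V$ and $g_\delta>V$, we obtain
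\[
N\ll V^{k-3}L^5+V^{-4}M_{2k}(\delta).
\]
Take $V^{k+1}=M_{2k}(\delta)/L^5$, which balances the two terms. Then $V^{k+1}\gg\delta^{-1}$ by \eqref{lower}, and \eqref{saving} follows.\qed

\section{Proof of the expansions of the remainders for $k=2,3$}\label{sec3}

In this section, $\Psi^*(z)=\overline{\Psi(\bar z)}=e^{-z/2}(\pi-i\,m(z))$ and $\lambda=i(L^2-2c_0L)$. The letter $C$ denotes constants independent of $\delta$, not always the same.

\subsection{A linear form, and the case $k=2$}
Let $\mathcal H$ be the space of bounded holomorphic functions on $\mathcal D=\{x+iy:\ x>-1,\ |y|<1\}$, with the supremum norm. For $0\le\delta<1/2$, let $\mathcal C_\delta$ be the path made of $[i\delta,i/2]$ and $i/2+[0,\infty)$.

\begin{lemm}\label{form}
There is a bounded linear form $\ell$ on $\mathcal H$, independent of $\delta$, such that
\[
\int_0^\infty\phi(x)H(x)\,dx=\lambda H(0)+\ell(H)+O(\delta L^2\|H\|),\qquad H\in\mathcal H .
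\]
If $H(0)=0$, then $\ell(H)=\int_{\mathcal C_0}\Phi(z)H(z)\,dz$.
\end{lemm}

\begin{proof}
By Cauchy's theorem, the left side equals $\int_{\mathcal C_\delta}\Phi(z)H(z-i\delta)dz$. On this path, we have $H(z-i\delta)=H(z)+O(\delta\|H\|)$, and $\int_{\mathcal C_\delta}|\Phi(z)\,dz|\ll L^2$ by Lemma \ref{lemPhi}. We may thus replace $H(z-i\delta)$ by $H(z)$. The horizontal part is then independent of $\delta$. On the vertical part,
\[
\Phi(i\theta)H(i\theta)=\frac{2(\log(1/\theta)-c_0)}\theta H(0)+O\big(\|H\|\log(1/\theta)\big).
\]
Against $i\,d\theta$ on $[\delta,1/2]$, the first term gives $(\lambda+C)H(0)$. The integral of the second can be extended to $[0,1/2]$ at a cost $O(\delta L\|H\|)$.
\end{proof}

The functions $H$ used below depend on $\delta$. By Lemma \ref{lemPsi}, each is within $O(\delta)$ in $\mathcal H$ of its value at $\delta=0$. Replacing it by this value costs $O(\delta L^2)$.

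For $k=2$, Parseval's formula gives $M_4=\frac1\pi\|\phi+\psi\|_2^2$ and $I_2=\frac1\pi\|\phi\|_2^2$. Apply Lemma \ref{form} to $H(z)=\Psi^*(z-i\delta)$. Since $\Psi^*(0)=\pi-i$, we get
\[
E_2(\delta)=\frac2\pi\re\langle\phi,\psi\rangle+\frac1\pi\|\psi\|_2^2=\frac2\pi\re\big(\lambda(\pi-i)\big)+C+O(\delta L^2),
\]
which is \eqref{E2}.

\subsection{The case $k=3$}
For $u=e^{-x}<1$, the definitions give
\[
u^{1/2}S(u)=\tfrac i2e^{-i\delta/2}\,\overline{\phi(x)},\qquad u^{1/2}R(u)=\tfrac i2e^{-i\delta/2}\,\overline{\psi(x)} .
\]
Together with \eqref{DN}, this shows that
\begin{equation}\label{RJ}
R_j=\frac i8e^{-i\delta/2}\,\overline{J_j},\qquad E_3=\frac3{2\pi^2}\,\re\sum_{j=1}^5J_j,
\end{equation}
where
\[
J_1=2\langle\phi\star\psi,\phi\rangle,\quad J_2=\langle\phi\star\phi,\psi\rangle,\quad J_3=\langle\psi\star\psi,\phi\rangle,\quad J_4=2\langle\phi\star\psi,\psi\rangle,\quad J_5=\langle\psi\star\psi,\psi\rangle .
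\]

\emph{The terms $J_3,J_4,J_5$.} Lemma \ref{lemPsi} gives $J_5=J_5(0)+O(\delta)$. Next, $J_4$ and $\overline{J_3}$ are the integrals of $\phi$ against
\[
2\int_0^\infty\Psi(v+i\delta)\Psi^*(z+v-i\delta)\,dv\quad\text{and}\quad K_\delta(z)=z\int_0^1\Psi^*(\xi z-i\delta)\Psi^*((1-\xi)z-i\delta)\,d\xi ,
\]
respectively. Both functions of $z$ lie in $\mathcal H$, and $K_\delta(0)=0$. Lemma \ref{form} gives
\begin{equation}\label{J34}
J_4=2\lambda\int_0^\infty|\Psi(v)|^2dv+C+O(\delta L^2),\qquad\overline{J_3}=\ell(K_0)+O(\delta L^2).
\end{equation}

\emph{The term $J_2$.} Uniformly for $w\in\mathcal D$, we have
\[
\int_0^\infty\phi(x)\Psi^*(x+w-i\delta)\,dx=\lambda\Psi^*(w)+\ell\big(\Psi^*(\cdot+w)\big)+O(\delta L^2).
\]
As functions of $w$, all these terms, including the error, lie in $\mathcal H$. A second application of Lemma \ref{form} gives
\begin{equation}\label{J2}
J_2=(\pi-i)\lambda^2+2\ell(\Psi^*)\lambda+C+O(\delta L^4).
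\end{equation}

\emph{The term $J_1$.} It contains both $\phi$ and $\bar\phi$, so we cannot move the paths directly. We relate it to the fourth moment instead. Let $a=\phi+\psi$, so that $b\star b=a\star a+2a\star\tilde a$ on $(0,\infty)$. Since $\langle a\star\tilde a,\psi\rangle=\overline{\langle a\star\psi,a\rangle}$, we obtain
\begin{equation}\label{key}
\langle b\star b,\psi\rangle=J_2+J_4+J_5+\overline{J_1+2J_3+J_4+2J_5}.
\end{equation}
On the other hand, $b\star b(x)=2\pi\int e^{ixt}g_\delta(t)^2dt=2\pi M_4(\delta-ix/2)$. Therefore
\[
\langle b\star b,\psi\rangle=4\pi i\int_\delta^{\delta-i\infty}M_4(w)\,\Psi^*(2iw-3i\delta)\,dw .
\]
For fixed $\delta$, the function $M_4$ is bounded on $\delta\le\re(w)\le1$, and the other factor decays exponentially as $\im(w)\to-\infty$. We move the path to $[\delta,1]$ followed by $[1,1-i\infty)$.

By \eqref{ivic}, $M_4(\theta)\ll\theta^{-1}\log^4(2/\theta)$ on $(0,1]$. Replacing $\Psi^*(2iw-3i\delta)$ by $\Psi^*(2iw)$ thus costs $O(\delta L^5)$. Moreover, $M_4(\theta)(\Psi^*(2i\theta)-\Psi^*(0))\ll\log^4(2/\theta)$, so the integral of this function over $[\delta,1]$ is $C+O(\delta L^4)$. We conclude that
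\begin{equation}\label{bb}
\langle b\star b,\psi\rangle=4\pi(1+i\pi)\int_\delta^1M_4(\theta)\,d\theta+C+O(\delta L^5).
\end{equation}
Equations \eqref{RJ}--\eqref{bb} give the expansions of $R_2,\dots,R_5$. They also give a polynomial $P_0$ of degree $4$ with
\[
R_1=\frac\pi2(i-\pi)\int_\delta^1M_4(\theta)\,d\theta+P_0(L)+O(\delta L^5).
\]
Since $\lambda$ is purely imaginary, $\re J_4=C+O(\delta L^2)$. Taking real parts in \eqref{key}, we get
\[
E_3=\frac3{2\pi^2}\,\re\big(\langle b\star b,\psi\rangle-J_3-J_4-2J_5\big)=\frac6\pi\int_\delta^1M_4(\theta)\,d\theta+C+O(\delta L^5).
\]

\emph{The spectral term.} We have $M_4(\theta)=4\int_0^\infty|\zeta(\frac12+it)|^4e^{-2\theta t}dt+O(1)$ on $(0,1]$. Integrating \eqref{ivic}, whose error term is integrable at $0$, we find
\[
\int_\delta^1M_4(\theta)\,d\theta=Q_1(L)+\delta^{1/2}\Theta(L)+o(\delta^{1/2}).
\]
Here $Q_1$ is a real polynomial with leading term $L^5/(5\pi^2)$, and
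\begin{equation}\label{Theta}
\Theta(x)=-\re\sum_j\frac{2^{5/2-it_j}\,\gamma_j}{1/2-it_j}\,e^{it_jx}.
\end{equation}
By the last sentence of (e), terms with the same $t_j$ cannot cancel, and some are nonzero. So $\Theta$ is a nonzero uniformly almost periodic function of mean zero. It takes both signs, and returns arbitrarily close to each of its values as $x\to\infty$.

To finish the proof of Theorem \ref{sixth}, we must show that the constants $P_3$ and $P_5$ are nonzero.

\begin{lemm}
We have $J_5(0)\ne0$ and $\ell(K_0)\ne0$.
\end{lemm}

\begin{proof}
First,
\[
\re J_5(0)=\pi\int_0^\infty\!\!\int_0^\infty e^{-x-y}\Big(\pi^2+m(x+y)\big(m(x)+m(y)\big)-m(x)m(y)\Big)dx\,dy .
\]
By \eqref{mbound}, $x+0.7\le m(x)\le x+2$ for $x\ge0$. The bracket is thus at least
\[
\pi^2+(x+y+0.7)(x+y+1.4)-(x+2)(y+2)>0 .
\]

For $\ell(K_0)$, we replace $\mathcal C_0$ by the path $z=\log(1+iy)$, $y>0$. Near $0$, this is justified by \eqref{wigert} and $K_0(0)=0$. With $F=\pi-im$, we get
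\[
\ell(K_0)=-4\pi\int_0^\infty S_0(iy)\,U(y)\,dy,\qquad U(y)=\frac{-iz}{1+iy}\int_0^1F(\xi z)F((1-\xi)z)\,d\xi .
\]
Let $y\le1$. The number $-iz=\arctan y-\frac i2\log(1+y^2)$ has modulus at least $\pi y/4$ and argument in $[-0.47,0]$. The number $1/(1+iy)$ has modulus at least $2^{-1/2}$ and argument in $[-0.79,0]$. By \eqref{mbound}, each value of $F$ has real part at least $2.59$ and imaginary part in $[-2.16,0]$, hence argument in $[-0.7,0]$. The total argument lies in $[-2.66,0]$, and so
\[
\re\big(e^{1.33i}U(y)\big)\ge\cos(1.33)\cdot\frac{\pi y}{4\sqrt2}\cdot2.59^2\ge0.88\,y .
\]
For $y\ge1$, the inequality $|z|\le y$ and \eqref{mbound} give $|U(y)|\le(4+y)^2$, while $S_0(iy)\le1.01e^{-2\pi y}$. Since $S_0(iy)\ge e^{-2\pi y}$ for all $y>0$,
\[
\re\Big(e^{1.33i}\int_0^\infty S_0(iy)U(y)\,dy\Big)\ge0.88\int_0^1ye^{-2\pi y}dy-1.01\int_1^\infty(4+y)^2e^{-2\pi y}dy .
\]
The first term exceeds $0.02$ and the second is less than $0.01$.
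\end{proof}

\section{The main term for $k=3$: proof of Theorem \ref{density}}\label{sec4}

Put $T=1/\delta$ and $\omega=e^{i\delta}$. Fix $\eta\in(0,1/2)$ such that $\alpha+\beta\ge\frac12+\eta$ on the support of $f$. By symmetry and a partition of unity, we may assume that $\beta>1/4$ on this support.

\subsection{Smoothing and stationary phase}
Let $h$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
\begin{gather*}
w(u,v)=h(T^{1/2}\log u)\,f\Big(\frac{\log u}L,\frac{\log v}L\Big),\\
\mathcal I=\int_0^\infty\!\!\int_0^\infty S_0(\omega u)S_0(\omega v)S_0(-\bar\omega uv)\,w(u,v)\,du\,dv .
\end{gather*}
On the support of $w$, we have $u,v\ge1$ and $uv\ge T^{1/2+\eta}$. Let $\mathcal S$ be the strip $0\le\log u\le T^{-1/2}$.

\begin{lemm}\label{smooth}
The left side in Theorem \ref{density} equals $96\pi e^{i\delta/2}\mathcal I+O(TL^6)$.
\end{lemm}

\begin{proof}
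The two weights differ only on $\mathcal S$. There, $\tau=\omega u-1$ satisfies $|\tau|\asymp u-1+\delta$, $0<\arg\tau<3\pi/4$ and $\im(1/\bar\tau)\gg1$. The left side of \eqref{split} is conjugated by $z\mapsto-\bar z$, so
\[
\Phi(z)=\overline{\Phi(-\bar z)}+\overline{\Psi(-\bar z)}-\Psi(z).
\]
Taking $z=\log\tau$ and using Lemma \ref{lemPsi}, we get $S_0(\omega u)=S_0(\tau)\ll L/|\tau|$. The integral of this bound in $u$ is $O(L^2)$. For each $u$, the integral in $v$ of the other two factors is $\ll I_2(\delta)\ll TL^4$, by the Cauchy--Schwarz inequality and \eqref{E2}.
\end{proof}

Let $\nu_0=2\pi i(1-\omega)$ and $\nu=2\nu_0+\bar\nu_0$, so that $\nu_0=2\pi\delta+O(\delta^2)$ and $\nu=6\pi\delta+O(\delta^2)$. Expanding the three series gives
\[
\mathcal I=\sum_{a,b,c\ge1}d(a)d(b)d(c)\,e\Big(\frac{ab}c\Big)\iint F(u,v)\,e\Big(-c\Big(u-\frac bc\Big)\Big(v-\frac ac\Big)\Big)\,du\,dv,
\]
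where now $F(u,v)=w(u,v)\exp(-\nu_0(au+bv)-\bar\nu_0cuv)$. If $F(u,v)=\iint\widehat F(\xi)e(\xi_1u+\xi_2v)\,d\xi$, the inner integral equals
\[
\frac1c\iint\widehat F(\xi)\,e\Big(\frac{\xi_1b+\xi_2a}c\Big)e\Big(\frac{\xi_1\xi_2}c\Big)d\xi .
\]
Expand the last exponential up to order $J$. The error is $\ll\max_{J\le l,n\le J+2}\|\partial_u^l\partial_v^nF\|_1$. Since
\[
\partial_u^l\partial_v^nF\ll T^{l/2}u^{-l}v^{-n}e^{-\delta(a+b+c)},
\]
it is $\ll T^{B-\eta J}e^{-\delta(a+b+c)}$, where $B$ depends only on $f$. For $J$ large and fixed, we obtain
\begin{equation}\label{sum}
\mathcal I=\sum_{a,b,c}\frac{d(a)d(b)d(c)}c\,e\Big(\frac{ab}c\Big)W_c(a,b)+O(1),\qquad W_c(a,b)=\sum_{j<J}\frac{((\partial_u\partial_v)^jF)(b/c,a/c)}{j!\,(2\pi ic)^j}.
\end{equation}

We regard $W_c$ as a function of real $a,b>0$, and put $N=ab/c$. At $(u,v)=(b/c,a/c)$, we have $au=bv=cuv=N$. The term of index $j$ is therefore $N^{-j}e^{-\nu N}$ times a combination of the $(u\partial_u)^l(v\partial_v)^nw$, $l,n\le j$, whose coefficients are fixed polynomials in $\nu_0N$ and $\bar\nu_0N$. On the support of $W_c$, we have $N\ge cT^{1/2+\eta}$. It follows that
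\begin{align}
(b\partial_b)^l(a\partial_a)^nW_c(a,b)&\ll\big(1+T^{l/2}\one_{\mathcal S}(b/c,a/c)\big)e^{-2\delta N},\label{W1}\\
W_c(a,b)-w(b/c,a/c)e^{-\nu N}&\ll T^{-\eta}e^{-2\delta N}\one_{a,b\ge c}.\label{W2}
\end{align}

\subsection{The non-principal characters}
Let $r_c(n)=\mu(q)/\varphi(q)$, where $q=c/(c,n)$ and $\mu,\varphi$ are the functions of M\"obius and Euler.

\begin{lemm}\label{characters}
Replacing $e(ab/c)$ by $r_c(ab)$ in \eqref{sum} costs $O(T^{1-\eta/2})$.
\end{lemm}

\begin{proof}
Consider $D_c(s_1,s_2)=\sum_{a,b}d(a)d(b)\big(e(ab/c)-r_c(ab)\big)a^{-s_1}b^{-s_2}$. Write $a=a_0a_1$ and $b=b_0b_1$, with $a_0b_0\mid c^\infty$ and $(a_1b_1,c)=1$. Write also $a_0b_0/c=n/q$ in lowest terms. With the Gauss sums $\tau(\chi)$, of modulus at most $q^{1/2}$, we have
\[
e\Big(\frac{ab}c\Big)=\frac1{\varphi(q)}\sum_{\chi\bmod q}\tau(\bar\chi)\chi(na_1b_1).
\]
The principal character $\chi_0$ gives $r_c(ab)$. Hence
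\[
D_c(s_1,s_2)=\sum_{a_0,b_0\mid c^\infty}\frac{d(a_0)d(b_0)}{a_0^{s_1}b_0^{s_2}\varphi(q)}\sum_{\substack{\chi\bmod q\\\chi\ne\chi_0}}\tau(\bar\chi)\chi(n)\,L_c(s_1,\chi)^2L_c(s_2,\chi)^2,
\]
where $L_c$ is the Dirichlet $L$-function without its Euler factors at the primes dividing $c$. So $D_c$ is holomorphic, with polynomial growth on vertical lines, for $\re(s_1),\re(s_2)>0$. On $\re(s_1)=\re(s_2)=1/2$, the missing Euler factors and the sums over $a_0,b_0$ cost $O(c^\e)$. By (d),
\begin{equation}\label{Dc}
\int_{(1/2)}\int_{(1/2)}\frac{|D_c(s_1,s_2)|}{|s_1s_2|^{1+\e}}\,|ds_1\,ds_2|\ll c^{1/2+\e}.
\end{equation}

Let $\mathcal MW_c$ be the double Mellin transform of $W_c$. For the measure $da\,db/(ab)$, the support of $W_c$ has area $O(L^2)$, and the part coming from $\mathcal S$ has area $O(LT^{-1/2})$. On this support, $(ab)^{1/2}e^{-2\delta N}\ll(cT)^{1/2}\exp(-cT^{\eta-1/2})$. Integrate by parts twice in $a$, and once or twice in $b$, using \eqref{W1}. On the same lines, this gives
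\[
\mathcal MW_c(s_1,s_2)\ll\frac{L^2(cT)^{1/2}\exp(-cT^{\eta-1/2})}{|s_1|^2}\min\Big(\frac1{|s_2|},\frac{T^{1/2}}{|s_2|^2}\Big).
\]
The minimum is at most $T^{\e/2}|s_2|^{-1-\e}$. By Mellin inversion and \eqref{Dc}, the total cost is
\[
\ll T^{1/2+\e}\sum_cd(c)c^\e\exp(-cT^{\eta-1/2})\ll T^{1-\eta+3\e}.\qedhere
\]
\end{proof}

\subsection{The principal characters}
Introduce
\[
Z(x,y_1,y_2)=\sum_{a,b,c}\frac{d(a)d(b)d(c)\,r_c(ab)}{a^{1+x-y_2}\,b^{1+x-y_1}\,c^{y_1+y_2-x}} .
\]
The number $r_{p^j}(p^n)$ is $1$ for $j\le n$, is $-1/(p-1)$ for $j=n+1$, and vanishes otherwise. When the real parts of $x,y_1,y_2$ lie in $[-\frac1{100},\frac1{100}]$, the Euler factor of $Z$ at $p$ is therefore
\[
1+\frac2{p^{1+x-y_1}}+\frac2{p^{1+x-y_2}}+\frac4{p^{1+y_1}}+\frac4{p^{1+y_2}}-\frac2{p^{1+y_1+y_2-x}}+O(p^{-3/2}),
\]
the omitted terms being bounded in absolute value. So $Z$ converges absolutely for $\re(x)=3/L$, $\re(y_1)=\re(y_2)=2/L$, and the sum of the absolute values there is $O(L^{14})$. Moreover,
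\[
Z=\frac{\zeta(1+x-y_1)^2\zeta(1+x-y_2)^2\zeta(1+y_1)^4\zeta(1+y_2)^4}{\zeta(1+y_1+y_2-x)^2}\,\mathcal A(x,y_1,y_2),
\]
with $\mathcal A$ holomorphic and bounded on the above tube. If $d_j$ denotes the $j$-fold divisor function, the factor of $\mathcal A(0,0,0)$ at $p$ is
\[
\Big(1-\frac1p\Big)^{10}\sum_{n\ge0}\frac{d_4(p^n)}{p^n}\Big(d_3(p^n)-\frac{d(p^{n+1})}{p-1}\Big)=\Big(1-\frac1p\Big)^9\sum_{n\ge0}d_4(p^n)\Big(\frac{d_3(p^n)}{p^n}-\frac{d_3(p^{n+1})}{p^{n+1}}\Big).
\]
By partial summation, the last sum is $\sum_nd_3(p^n)^2p^{-n}=(1+4p^{-1}+p^{-2})(1-p^{-1})^{-5}$. Hence $\mathcal A(0,0,0)=a_3$.

Since $e^{-2\delta N}\one_{a,b\ge c}\ll(ab/c^2)^{2/L}(\delta N)^{-1-3/L}$, the error in \eqref{W2} contributes $O(T^{1-\eta}L^{14})$ to the sum with $r_c(ab)$. Lemma \ref{characters} and Mellin inversion now give
\begin{equation}\label{triple}
\mathcal I=\frac1{(2\pi i)^3}\int_{(2/L)}\int_{(2/L)}\check w(y_1,y_2)\int_{(3/L)}\Gamma(1+x)\nu^{-1-x}Z\,dx\,dy_1\,dy_2+O(T^{1-\eta/2}),
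\end{equation}
where $\check w(y_1,y_2)=\iint w(u,v)u^{-y_1-1}v^{-y_2-1}du\,dv$. Integrations by parts show that, for every fixed $B$,
\begin{equation}\label{wcheck}
\check w(y_1,y_2)\ll_B\frac L{|y_1|}\big(1+T^{-1/2}|y_1|\big)^{-B}\big(1+L|y_2|\big)^{-B}.
\end{equation}

Move $x$ to the line $\re(x)=-1/200$. The zeta function in the denominator stays in its half-plane of absolute convergence. By the convexity bound and \eqref{wcheck}, the new integral is $O(T^{1-1/400+\e})$. We are left with the sum $\mathcal R(y_1,y_2)$ of the residues at $x=y_1$ and $x=y_2$, which we treat in three ranges.

\emph{The range $|y_2|>1/2$ or $|y_1|>T$.} Integrate over the boundary of the union of the discs of radius $1/L$ centred at $y_1$ and $y_2$. This gives $\mathcal R\ll TL^{14}(1+|y_1|+|y_2|)^{O(1/L)}$. By \eqref{wcheck} with $B$ large, the contribution is $O(T)$.

\emph{The range $|y_2|\le1/2$, $1<|y_1|\le T$.} The two double poles are now at distance at least $1/2$. In the residue at $y_2$, the denominator, even after differentiation, is cancelled by $\zeta(1+y_1)^4$. By (c) and Cauchy's estimates, $\zeta\ll L^{2/3}$ and $\zeta'\ll L^{5/3}$ at $1+y_1$ and at $1+y_2-y_1$. This residue is thus $O(TL^{11/3}|y_2|^{-4})$. In the residue at $y_1$, the denominator is cancelled by $\zeta(1+y_2)^4$, and the Gamma factor absorbs the growth in $y_1$. So the same bound holds. By \eqref{wcheck}, the contribution is $\ll TL^{11/3}\cdot L^3\cdot L^2=TL^{26/3}$.

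\emph{The range $|y_2|\le1/2$, $|y_1|\le1$.} Write
\[
\Gamma(1+x)\nu^{-1-x}Z=\nu^{-1}T^xK(x,y_1,y_2)\Lambda(x,y_1,y_2),\qquad\Lambda=\frac{(y_1+y_2-x)^2}{(x-y_1)^2(x-y_2)^2y_1^4y_2^4}.
\]
The function $K$ is holomorphic and uniformly bounded on a fixed neighbourhood of the points concerned, and $K(0,0,0)=a_3$. Replace the three variables by $x/L,y_1/L,y_2/L$. Then $\nu L^{-9}y_1^4y_2^4\,\mathcal R$ is the divided difference of $e^x(y_1+y_2-x)^2K(x/L,y_1/L,y_2/L)$ at the nodes $y_1,y_1,y_2,y_2$. It is bounded by the maximum of the third derivative on $[y_1,y_2]$. Hence
\[
\nu L^{-9}\mathcal R\ll(|y_1|+|y_2|)^2|y_1y_2|^{-4},
\]
which is integrable on $\re(y_1)=\re(y_2)=2$. Also, $L^{-2}\check w(y_1/L,y_2/L)$ is bounded and tends to $\int_0^\infty\int_0^\infty f(\alpha,\beta)e^{-\alpha y_1-\beta y_2}d\alpha\,d\beta$.

We apply dominated convergence in \eqref{triple}, and write the limiting residues again as an integral in $x$. This gives
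\[
\nu L^{-9}\,\mathcal I\longrightarrow a_3\int_0^\infty\!\!\int_0^\infty f(\alpha,\beta)\left(\frac1{(2\pi i)^3}\int_{(3)}\int_{(2)}\int_{(2)}e^{x-\alpha y_1-\beta y_2}\Lambda\,dy_1\,dy_2\,dx\right)d\alpha\,d\beta,
\]
all the integrals being absolutely convergent. Since $\alpha,\beta\ge0$, we can close the contours in $y_1$ and $y_2$ to the right. The double poles at $y_1=x$ and $y_2=x$ turn the bracket into
\[
\frac1{2\pi i}\int_{(3)}e^{(1-\alpha-\beta)x}\Big(\frac{\alpha\beta}{x^6}+\frac{2(\alpha+\beta)}{x^7}+\frac2{x^8}\Big)dx=\Pi(\alpha,\beta).
\]
Finally $96\pi/\nu\sim16/\delta$, and Theorem \ref{density} follows from Lemma \ref{smooth}.\qed

\end{document}
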